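\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\pa}{\mathrm p}
\newcommand{\HH}{\mathrm H}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[A Frobenius functor]{A Frobenius functor for cyclotomic Hecke-Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum characteristic of a cyclotomic Hecke-Clifford superalgebra can be lowered by one by passing to homology. For any quiver Hecke superalgebra and any odd vertex, we define a differential graded idempotent truncation whose homology is the quiver Hecke superalgebra in which that simple root is doubled. The same holds for cyclotomic quotients whose highest weight is even at the vertex. The resulting functor is monoidal, commutes with induction and restriction, and gives a unitriangular correspondence of simple modules. In particular, the spin blocks of symmetric groups in characteristic $p$ arise as homology from Hecke-Clifford algebras of quantum characteristic $p+1$.
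\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\K$ be an algebraically closed field with $\operatorname{char}\K\neq2$. The projective representations of the symmetric group $\Sym_n$ are governed by the twisted group algebra $\K\Sym_n^-$ or, up to a Clifford factor, by the Sergeev algebra. Their deformations and higher level analogues are the cyclotomic Hecke-Clifford algebras $\mathcal H^f_c(n)$ of \cite{BK1}. Li and Shi \cite{LS1} built seminormal bases of these algebras in the semisimple case, as a step towards the non-semisimple case.

Outside the semisimple case the theory depends on the quantum characteristic $h$. This is the order of $q^2$, or the characteristic of $\K$ for the degenerate algebras. By \cite{KKT}, the algebra $\mathcal H^f_c(n)$ is described by cyclotomic quiver Hecke superalgebras. Components of types $A$ and $C$ have only even vertices, and for them graded cellular bases are known \cite{HM,EM}. The remaining components have an odd vertex. They have type $D^{(2)}_{\ell+1}$, $A^{(2)}_{2\ell}$ or $B_\infty$, according as $h$ is $2\ell+2$, $2\ell+1$ or $\infty$, and they include the spin blocks of $\Sym_n$. Much less is known about them. For example, the generalized cellular bases of \cite{LS2} require a restriction on the content.

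In this paper we connect these types to each other and to type $C$. We work with an arbitrary quiver Hecke superalgebra $R$ and an odd vertex $o$. Let $R'$ be the quiver Hecke superalgebra obtained by replacing $\alpha_o$ with $2\alpha_o$ and declaring $o$ even. There is an odd derivation $\partial$ of $R$ that sends each dot of colour $o$ to $1$ and kills the other generators. Grouping the strands of colour $o$ into divided squares gives an idempotent truncation $A(\beta)$ of $R(\beta)$, which inherits $\partial$. The precise definitions are in Subsections \ref{ss:dual} and \ref{ss:diff}. Our first result computes the homology.

\begin{thm}\label{main1}
Suppose that $\alpha_o$ has even multiplicity in $\beta$.
\begin{enumerate}
\item[(a)] There is an isomorphism of graded superalgebras $\HH(A(\beta))\cong R'(\beta)$.
\item[(b)] If $\Lambda$ is dominant and $\langle h_o,\Lambda\rangle$ is even, then it induces an isomorphism $\HH(A^\Lambda(\beta))\cong R'^\Lambda(\beta)$.
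\end{enumerate}
\end{thm}

Truncating a module and taking homology therefore defines a functor $\Fr$ from dg $R$-modules to $R'$-modules. Let $L(c)$, $c\in B(\Lambda)$, and $L'(b)$, $b\in B'(\Lambda)$, be the simple modules of $R^\Lambda$ and $R'^\Lambda$. Let $S:B'(\Lambda)\to B(\Lambda)$ be Kashiwara's similarity map of crystals \cite{Ka}.

\begin{thm}\label{main2}
Let $\Lambda$ be as in Theorem \ref{main1}.
\begin{enumerate}
\item[(a)] The functor $\Fr$ commutes with convolution. On cyclotomic modules it intertwines $E_o^{(2)},F_o^{(2)}$ with $E'_o,F'_o$, and $E_j,F_j$ with $E'_j,F'_j$ for $j\neq o$.
\item[(b)] The module $L(c)$ admits a differential if and only if $c$ lies in the image of $S$. The differential is then unique, and $\Fr$ kills every other simple dg-module.
\item[(c)] The module $\Fr L(Sb)$ contains $L'(b)$ exactly once. Its other composition factors are smaller in the string order.
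\end{enumerate}
\end{thm}

For Hecke-Clifford algebras the passage from $R$ to $R'$ is as follows, where $C_1^{(1)}$ means $A_1^{(1)}$.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
h&\text{type of }R&\text{type of }R'&\text{new }h\\ \hline
2\ell+2&D^{(2)}_{\ell+1}&A^{(2)}_{2\ell}&2\ell+1\\
2\ell+1&A^{(2)}_{2\ell}&C^{(1)}_\ell&2\ell\\
\infty&B_\infty&C_\infty&\infty
\end{array}
\end{equation}

\begin{thm}\label{main3}
Let $R$ have one of the types in \eqref{table}, and let $o$ and $\Lambda$ be as in Theorem \ref{main1}. Then $R'$ has the type shown.
\begin{enumerate}
\item[(a)] Suppose that $\operatorname{char}\K=p$ and that $q^2$ has order $p+1$. Every superblock of $\K\Sym_m^-$ is weakly Morita superequivalent to the homology of an algebra $A^{\Lambda_0}(\beta)$ of type $D^{(2)}_{(p+1)/2}$. The latter is a truncation of the quiver Hecke superalgebra attached to a summand of a level one Hecke-Clifford algebra with parameter $q$.
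\item[(b)] In types $A^{(2)}_{2\ell}$ and $B_\infty$, the algebra $\HH(A^\Lambda(\beta))$ is graded cellular for every $\beta$.
\end{enumerate}
\end{thm}

These results lift Lusztig's quantum Frobenius map and its splitting \cite[Chapter 35]{Lu} to module categories, in the case where a short root is doubled. That case underlies the Langlands duality between types $B$ and $C$ studied in \cite{FH,Mc}; see \cite{CSW} for quantum covering groups. Possible links between the type $B$ and type $C$ categories of $\mathfrak q(n)$-modules were pointed out in \cite{CKW}.

The closest earlier work is Qi's categorification of the Frobenius map for $\mathfrak{sl}_2$, which uses $p$-DG nilHecke algebras in characteristic $p$ \cite{Qi}. Our thick generators are modelled on his. He predicted a version for odd nilHecke algebras \cite[Remark 3.19]{Qi}, based on the degree-raising differential of \cite{EQ}; see also \cite{EL}. Our differential lowers degrees; compare the action of $\mathfrak{pgl}(1|1)$ on odd nilHecke algebras in \cite{KMZ}. Theorem \ref{main1} treats all Cartan superdata, together with their cyclotomic quotients, in every characteristic other than $2$. For the cyclotomic case we extend the resolution of \cite{KK,KKO1} to divided squares.

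We should say what is not proved. We do not construct a cellular basis of $R^\Lambda$ itself. We also do not claim that $\Fr L(Sb)$ is always simple; already the canonical basis is only partly compatible with the Frobenius map \cite{Ba}. So we obtain inequalities and a unitriangular relation between irreducible characters (Corollary \ref{cor:char}), and not an equality of decomposition numbers. Finally, $\partial$ needs $\langle h_o,\Lambda\rangle$ to be even. Hence $\K\Sym_m^-$ occurs as a target of $\Fr$ but not as a source.

Section \ref{s:prelim} collects the facts that we quote. Section \ref{s:affine} constructs $\Fr$ and proves Theorem \ref{main1}(a). Section \ref{s:cyc} deals with cyclotomic quotients, and Section \ref{s:simple} with simple modules. Theorem \ref{main3} is deduced in Section \ref{s:HC}.

\section{Preliminary}\label{s:prelim}

\subsection{Some basics about dg-superalgebras}
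Algebras and modules are $\Z\times\Z_2$-graded. Their homogeneous components are finite dimensional and their degrees are bounded below. We write $|x|$ for the parity of $x$, $v^cM$ for $M$ with degrees raised by $c$, and $\dim_vM$ for the graded dimension. Homomorphisms are homogeneous and obey the sign rule. Parity shifts are not displayed.

Fix an integer $d>0$. A \emph{differential} on an algebra or module is an odd operator $\partial$ of degree $-d$ with
$$\partial^2=0,\qquad \partial(rm)=\partial(r)m+(-1)^{|r|}r\,\partial(m).$$
We then speak of dg-algebras and dg-modules, and $\HH$ denotes homology. A short exact sequence of dg-modules gives a long exact sequence whose connecting map is odd of degree $-d$.

\subsection{Quiver Hecke superalgebras}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable Cartan matrix with simple roots $\alpha_i$, coroots $h_i$ and invariant form $(\,,)$. Let $\pa:I\to\Z_2$ be such that $a_{ij}$ is even whenever $i$ is odd. Choose polynomials $Q_{ij}(u,w)=Q_{ji}(w,u)$, with $Q_{ii}=0$, subject to the following conditions for $i\ne j$.
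\begin{itemize}
\item $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$, where $u$ and $w$ have degrees $(\alpha_i,\alpha_i)$ and $(\alpha_j,\alpha_j)$.
\item The coefficient of $u^{-a_{ij}}$ is non-zero.
\item If $i$ is odd, then only even powers of $u$ occur.
\end{itemize}

For $\beta$ of height $n$, let $I^\beta$ be the set of words $\nu\in I^n$ with $\sum_a\alpha_{\nu_a}=\beta$. The algebra $R(\beta)$ of \cite{KKT} is generated by $e(\nu)$ for $\nu\in I^\beta$, dots $x_1,\dots,x_n$, and crossings $\tau_1,\dots,\tau_{n-1}$. Put $\pa_a=\pa(\nu_a)$. The element $x_ae(\nu)$ has degree $(\alpha_{\nu_a},\alpha_{\nu_a})$ and parity $\pa_a$. The element $\tau_ae(\nu)$ has degree $-(\alpha_{\nu_a},\alpha_{\nu_{a+1}})$ and parity $\pa_a\pa_{a+1}$.

The $e(\nu)$ are orthogonal idempotents with sum $1$. They commute with the dots, and $\tau_ae(\nu)=e(s_a\nu)\tau_a$. Generators on disjoint sets of strands supercommute. The remaining relations, each multiplied on the right by $e(\nu)$, are
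\begin{align}
&\tau_ax_{a+1}-(-1)^{\pa_a\pa_{a+1}}x_a\tau_a=x_{a+1}\tau_a-(-1)^{\pa_a\pa_{a+1}}\tau_ax_a=\delta_{\nu_a,\nu_{a+1}},\label{slide}\\
&\tau_a^2=Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1}),\label{quad}\\
&\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a=
\begin{cases}
\dfrac{\Delta}{x_{a+2}-x_a},&\nu_a=\nu_{a+2}\text{ even},\\[2ex]
(-1)^{\pa_{a+1}}(x_{a+2}-x_a)\dfrac{\Delta}{x_{a+2}^2-x_a^2},&\nu_a=\nu_{a+2}\text{ odd},\\[1ex]
0,&\nu_a\ne\nu_{a+2}.
\end{cases}\label{braid}
\end{align}
Here $\Delta=Q_{\nu_a\nu_{a+1}}(x_{a+2},x_{a+1})-Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})$.

The \emph{basis theorem} \cite[\S3]{KKT} says that the elements $\tau_ux_1^{t_1}\cdots x_n^{t_n}e(\nu)$, with $u\in\Sym_n$, form a basis of $R(\beta)$. Any reduced expression may be used to define $\tau_u$. We write $M\circ N$ for the module induced from $R(\beta)\otimes R(\gamma)$ to $R(\beta+\gamma)$. This convolution product is exact in each variable.

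\subsection{Cyclotomic quotients and simple modules}
For dominant $\Lambda$, the finite dimensional algebra $R^\Lambda(\beta)$ is the quotient of $R(\beta)$ by the ideal generated by
$$a^\Lambda=\sum_\nu x_1^{\langle h_{\nu_1},\Lambda\rangle}e(\nu).$$
We call $N/R\,a^\Lambda N$ the \emph{cyclotomic quotient} of a module $N$. For an $R^\Lambda(\beta)$-module $M$, let $F_iM$ be the cyclotomic quotient of $M\circ R(\alpha_i)$. Let $e(*,i^k)$ be the sum of the $e(\nu)$ such that $\nu$ ends in $i^k$, and put $E_iM=e(*,i)M$.

\begin{thm}[{\cite[\S8]{KKO1}}]\label{KKO}
Let $M$ be a finite dimensional $R^\Lambda(\beta)$-module, let $n$ be the height of $\beta$, and put $c=(\alpha_i,2\Lambda-\beta)$. There is an exact sequence
$$0\to v^cR(\alpha_i)\circ M\xrightarrow{\ \iota\ }M\circ R(\alpha_i)\to F_iM\to0,$$
where $\iota(1\otimes m)=x_1^{\langle h_i,\Lambda\rangle}\tau_1\cdots\tau_n(m\otimes1)$.
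\end{thm}

In \cite{KKO1} this is proved for $M=R^\Lambda(\beta)$. The cokernel is projective as a right $R^\Lambda(\beta)$-module, so the general case follows by tensoring.

For a simple module $L$, let $\varepsilon_i(L)$ be the largest $k$ with $e(*,i^k)L\neq0$. The following facts are in \cite[\S6, \S10]{KKO1} and \cite{KKO2}; part (c) also uses the uniqueness theorem for perfect bases \cite{BeK}. Simple modules are considered up to shifts.

\begin{lem}\label{crystal}
\begin{enumerate}
\item[(a)] The only simple $R(k\alpha_i)$-module is $L(i^k)=L(i)^{\circ k}$. It has dimension $k!$, and the common kernel of the crossings on it is a line.
\item[(b)] Let $N$ be simple with $\varepsilon_i(N)=0$. Then $N\circ L(i^k)$ has a simple head $\tf_i^kN$, and $e(*,i^k)\tf_i^kN\cong N\boxtimes L(i^k)$. The other composition factors have $\varepsilon_i<k$. Every simple module with $\varepsilon_i=k$ arises in this way.
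\item[(c)] With these operators, the simple $R^\Lambda$-modules form the crystal $B(\Lambda)$. None of them is evenly isomorphic to its parity shift.
\end{enumerate}
\end{lem}

\subsection{The dual datum}\label{ss:dual}
\textbf{From here on we fix an odd vertex $o$ and put $d=(\alpha_o,\alpha_o)$.} Set $m_o=2$ and $m_j=1$ for $j\neq o$, and define
$$\alpha'_i=m_i\alpha_i,\qquad h'_i=h_i/m_i.$$
Then $a'_{oj}=a_{oj}/2$ and $a'_{jo}=2a_{jo}$ for $j\ne o$, and the other Cartan entries are unchanged. We keep the form $(\,,)$ and the parities of the vertices $j\ne o$, and we make $o$ even. For $j\neq o$ define $Q'_{oj}$ by
\begin{equation}\label{Qprime}
Q'_{oj}(u^4,w)=Q_{oj}(u,w)\,Q_{oj}(\sqrt{-1}\,u,w).
\end{equation}
This makes sense because $Q_{oj}$ is even in $u$. Put $Q'_{ij}=Q_{ij}$ for $i,j\ne o$. These polynomials satisfy the three conditions above, so they define algebras $R'(\beta)$. We use primes for all objects attached to this datum. In particular, $I'^\beta$ is the set of words $\nu$ with $\sum_r\alpha'_{\nu_r}=\beta$.

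\section{The Frobenius functor for $R(\beta)$}\label{s:affine}

\subsection{The differential}\label{ss:diff}

\begin{lem}
There is a differential on $R(\beta)$ such that
$$\partial e(\nu)=0,\qquad\partial\tau_a=0,\qquad\partial(x_ae(\nu))=\delta_{\nu_a,o}\,e(\nu).$$
It descends to $R^\Lambda(\beta)$ if $\langle h_o,\Lambda\rangle$ is even.
\end{lem}

\begin{proof}
We check that the odd derivation defined by these formulas respects the relations. It sends a supercommutator of generators on disjoint strands to a sum of supercommutators with scalars, and these vanish. In each expression in \eqref{slide}, the two terms have the same derivative and cancel.

Even powers of dots are cycles, and so is $(x_{a+2}-x_a)e(\nu)$ when $\nu_a=\nu_{a+2}$. Hence both sides of \eqref{quad} and \eqref{braid} are cycles. So is $a^\Lambda$, under the stated hypothesis. Finally, $\partial^2$ is a derivation that kills the generators.
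\end{proof}

The inclusion $R(\beta)\otimes R(\gamma)\to R(\beta+\gamma)$ commutes with $\partial$. So a convolution of dg-modules is a dg-module.

For $\nu\in I'^\beta$, let $\tilde\nu\in I^\beta$ be the word obtained by replacing each letter $o$ with the \emph{pair} $oo$. Let $C(\nu)$ be the set of first positions of these pairs in $\tilde\nu$.

\begin{defn}
For an $R(\beta)$-module $M$ and $\nu\in I'^\beta$, put
$$M_\nu=\{m\in e(\tilde\nu)M\mid\tau_am=0\text{ for all }a\in C(\nu)\},\qquad M^\flat=\bigoplus_{\nu\in I'^\beta}M_\nu.$$
If $M$ is a dg-module, then $M^\flat$ is a subcomplex, and we define $\Fr M=\HH(M^\flat)$. We also put
$$P_\nu=R(\beta)e(\tilde\nu)\Big/\sum_{a\in C(\nu)}R(\beta)\tau_ae(\tilde\nu),\qquad A(\beta)=\bigoplus_{\nu\in I'^\beta}P_\nu^\flat.$$
The modules $P^\Lambda_\nu$ and the space $A^\Lambda(\beta)$ are defined in the same way from $R^\Lambda(\beta)$.
\end{defn}

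If $\alpha_o$ has odd multiplicity in $\beta$, then $I'^\beta$ is empty and $\Fr M=0$.

A class $\bar r\in(P_\nu)_\mu$ maps $M_\nu$ to $M_\mu$ by $m\mapsto rm$. This makes $A(\beta)$ a dg-algebra acting on $M^\flat$, so that $\HH(A(\beta))$ acts on $\Fr M$.

On a pair we have $\tau_a^2=0$ and $\tau_ax_a+x_{a+1}\tau_a=1$. It follows that $\epsilon_\nu=\prod_{a\in C(\nu)}\tau_ax_a\,e(\tilde\nu)$ is an idempotent with
$$M_\nu=\epsilon_\nu M,\qquad P_\nu\cong R(\beta)\epsilon_\nu.$$
Thus $M\mapsto M^\flat$ is exact, and $A(\beta)\cong\epsilon R(\beta)\epsilon$ as an algebra, where $\epsilon=\sum_\nu\epsilon_\nu$.

For a one-letter word $j\neq o$, the module $P_j=P_j^\flat$ is $\K[x_1]$ with zero differential. The letter $o$ is treated in the next lemma.

\begin{lem}\label{rankone}
In $A(2\alpha_o)=P_o^\flat$, the element $x_1^2+x_2^2$ is a boundary. Moreover, $\Fr P_o=\K[y]$, where $y=(x_1x_2)^2=-x_1^2x_2^2$.
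\end{lem}

\begin{proof}
The module $P_o$ is the ring of skew polynomials in $x_1,x_2$. Put $e_1=x_1-x_2$ and $e_2=x_1x_2$. By \eqref{slide}, we have $\tau_1e_1=e_1\tau_1$ and $\tau_1e_2=-e_2\tau_1$. So the monomials $e_1^se_2^t$ lie in $P_o^\flat$. They are linearly independent, by their leading terms. The kernel and image of $\tau_1$ coincide, so $\dim_vP_o=(1+v^d)\dim_vP_o^\flat$. Hence these monomials form a basis.

The elements $e_1^2=x_1^2+x_2^2$ and $e_2^2=y$ are central cycles. Over $\K[e_1^2,y]$, the algebra $P_o^\flat$ is free on $1,e_1,e_2,e_1e_2$. The lemma follows from $\partial e_1=0$, $\partial e_2=-e_1$ and $\partial(e_1e_2)=e_1^2$.
\end{proof}

\subsection{Thick generators and convolution}

\begin{defn}
Let $\nu\in I'^\beta$, and suppose that the letter $\nu_r$ begins in position $a$ of $\tilde\nu$. We write $e'(\nu)$ for the class of $e(\tilde\nu)$ in $A(\beta)$. Define $y_re'(\nu)$ and $\psi_re'(\nu)$ to be the classes in $P_\nu$ of
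$$y_r=\begin{cases}x_a,&\nu_r\ne o,\\(x_ax_{a+1})^2,&\nu_r=o,\end{cases}\qquad
\psi_r=\begin{cases}
\tau_a,&\nu_r\ne o,\ \nu_{r+1}\neq o,\\
\tau_a\tau_{a+1},&\nu_r=o,\ \nu_{r+1}\ne o,\\
\tau_{a+1}\tau_a,&\nu_r\ne o,\ \nu_{r+1}=o,\\
\tau_{a+1}\tau_a\tau_{a+2}\tau_{a+1},&\nu_r=\nu_{r+1}=o.
\end{cases}$$
\end{defn}

The right side of \eqref{braid} vanishes on the words $(o,o,j)$ and $(j,o,o)$, for every $j\in I$. So the crossing inside a pair slides through $\psi_r$ without error terms. Therefore $y_r$ and $\psi_r$ lie in $A(\beta)$. They are cycles, and they have the degrees and parities of the generators of $R'(\beta)$.

A permutation $w$ of the letters of $\nu$ induces a permutation $\tilde w$ of the letters of $\tilde\nu$, which keeps the order inside each pair. If $\psi_w$ is formed along a reduced expression of $w$, then it equals $\tau_{\tilde w}$ for some reduced expression of $\tilde w$.

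Let $M_1,\dots,M_k$ be dg-modules, and put $M=M_1\circ\dots\circ M_k$. For a word $\nu$, let $N_\nu$ be the subalgebra of $e(\tilde\nu)Re(\tilde\nu)$ generated by the dots and the $\tau_a$ with $a\in C(\nu)$. Put
$$G_l=\sum_{\ell(u)\le l}N_\nu\,e(\tilde\nu)\tau_u(M_1\otimes\dots\otimes M_k)\subseteq e(\tilde\nu)M.$$

\begin{prop}\label{conv}
The natural map
$$\bigoplus_{\mu_1,\dots,\mu_k}\ \bigoplus_w\ \psi_w\otimes\HH((M_1)_{\mu_1})\otimes\dots\otimes\HH((M_k)_{\mu_k})\longrightarrow\Fr M$$
is bijective, where $w$ runs over the shuffles of the words $\mu_1,\dots,\mu_k$. The class of a cycle in $M_\nu\cap G_l$ involves only shuffles with $\ell(\tilde w)\le l$.
\end{prop}

\begin{proof}
The $G_l$ are dg $N_\nu$-submodules, since each $\tau_u$ is a cycle. They form the usual Mackey filtration. As in \cite[Proposition 2.18]{KL}, the basis theorem gives
$$G_l/G_{l-1}=\bigoplus_uN_\nu\otimes_{N_u}Y_u.$$
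Here $u$ runs over the shuffles of length $l$ that are minimal in their coset under $\langle s_a\mid a\in C(\nu)\rangle$. The space $Y_u$ is the appropriate word space of $M_1\otimes\dots\otimes M_k$, twisted by $u$. Call a pair \emph{split} if its two strands come from different factors. The algebra $N_u$ is generated by the dots and by the crossings of the pairs that are not split.

Suppose that the pair at position $a$ is split. Then the summand has the form $Y\oplus\tau_aY$, where $Y$ is a subcomplex stable under the dots and under the $\tau_b$ with $b\in C(\nu)\setminus\{a\}$. The kernel of $\tau_a$ is $\tau_aY$. So the common kernel of all the crossings is isomorphic, as a complex, to
$$\{m\in Y\mid\tau_bm=0\text{ for all }b\in C(\nu)\setminus\{a\}\}.$$
The dot $x_a$ preserves this space, and $\partial x_a+x_a\partial=1$ on it. Hence it is acyclic.

If no pair is split, then $u=\tilde w$ for a shuffle $w$ of words $\mu_1,\dots,\mu_k$. The common kernel is then $\psi_w\otimes(M_1)_{\mu_1}\otimes\dots\otimes(M_k)_{\mu_k}$.

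Thus the inclusion of the direct sum of these last complexes into $M_\nu$ is a filtered chain map that is a quasi-isomorphism on each layer. It is therefore a quasi-isomorphism on each step of the filtration, which proves both claims.
\end{proof}

\subsection{The homology of $A(\beta)$}

\begin{thm}\label{affine}
Sending the idempotents, dots and crossings of $R'(\beta)$ to the classes of $e'(\nu)$, $y_r$ and $\psi_r$ defines an isomorphism $R'(\beta)\to\HH(A(\beta))$.
\end{thm}

\begin{proof}
We have $P_\nu=P_{\nu_1}\circ\dots\circ P_{\nu_k}$. By Lemma \ref{rankone} and Proposition \ref{conv}, the classes
\begin{equation}\label{Hbasis}
\psi_wy_1^{t_1}\cdots y_k^{t_k}e'(\nu)
\end{equation}
form a basis of $\HH(A(\beta))$. By the basis theorem for $R'$, it only remains to check the relations.

The relations for idempotents, those for disjoint strands, and those that involve no letter $o$ already hold in $A(\beta)$. Concatenation is a homomorphism of dg-algebras, so we may check the other relations on words of length two or three.

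\smallskip
\emph{Step 1: the words $(o,j)$ and $(j,o)$, with $j\ne o$.} Dots slide through $\psi_1$ without error terms. No sign appears, because the dot of colour $j$ crosses two odd strands and the dot of colour $o$ is a polynomial in squares. This gives \eqref{slide} for $R'$.

Let $z$ be the dot of colour $j$, and let $x,\bar x$ be the dots of the pair. Applying \eqref{quad} twice gives
$$\psi_1^2=Q_{oj}(x,z)\,Q_{oj}(\bar x,z).$$
This is a polynomial in the cycles $x^2+\bar x^2$, $y=-x^2\bar x^2$ and $z$. The first of these is a boundary. So in homology we may put $\bar x^2=-x^2$ and $y=x^4$. By \eqref{Qprime}, the result is $Q'_{oj}(y,z)$.

\smallskip
\emph{Step 2: the word $(o,o)$.} We have $\psi_1^2=0$, because $\tau_2^2=0$. The cycles $\psi_1y_2-y_1\psi_1$ and $y_2\psi_1-\psi_1y_1$ have degree $0$, and they involve only $\tau_u$ with $\ell(u)<4$. By Proposition \ref{conv}, their classes are scalars.

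To find these scalars, consider the dg-module $V=R(4\alpha_o)/\sum_aR(4\alpha_o)\tau_a$ of skew polynomials. The degree $d$ part of $V^\flat$ is spanned by the cycles $x_1-x_2$ and $x_3-x_4$. So the class of $1$ in $\Fr V$ is non-zero. We have $\psi_1\cdot1=0$. Applying $\tau_2,\tau_3,\tau_1,\tau_2$ in turn gives
\begin{align*}
x_1^2x_2^2&\mapsto x_1^2(x_2-x_3)\mapsto-x_1^2\mapsto x_2-x_1\mapsto1,\\
x_3^2x_4^2&\mapsto(x_3-x_2)x_4^2\mapsto x_4x_3+x_2(x_4-x_3)\mapsto x_4-x_3\mapsto-1.
\end{align*}
Thus $\psi_1y_1\cdot1=-1$ and $\psi_1y_2\cdot1=1$. Both scalars equal $1$, as required.

\smallskip
\emph{Step 3: the braid relation.} Let $\nu$ have length three, and let $w_0$ be the longest element of $\Sym_3$. Let $D\in\HH(A(\beta))e'(\nu)$ be the difference of the two sides of \eqref{braid} for $R'$. We first claim that
\begin{equation}\label{intertw}
Dy_r^2=y_{4-r}^2D\qquad(r=1,2,3).
\end{equation}
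Using only the relations proved so far, we can rewrite $Dy_r^2-y_{4-r}^2D$ as a combination of elements \eqref{Hbasis} with $w\ne w_0$. The same computation is valid in $R'$. There the result is zero and the corresponding elements are linearly independent. So all the coefficients vanish, which proves \eqref{intertw}.

Next we claim that $D$ itself involves only $w\neq w_0$. The products $\psi_2\psi_1\psi_2$ and $\psi_1\psi_2\psi_1$ correspond to two reduced expressions of $\tilde w_0$. Modulo terms $\tau_uf$ with $\ell(u)<\ell(\tilde w_0)$, they agree up to a sign. By Proposition \ref{conv}, it suffices to show that this sign is $+1$.

Label each crossing by the two strands that it involves. Pass from one expression to the other by commutations and braid moves. A commutation contributes the Koszul sign of exchanging two crossings. A braid move on strands of parities $s_1,s_2,s_3$ contributes no sign, whereas the Koszul sign of reversing its three crossings is $(-1)^{s_1s_2s_3}$. So the sign we want is the Koszul sign of the total reordering, multiplied by $(-1)^{s_1s_2s_3}$ for each braid move.

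Let $\pi_1,\pi_2,\pi_3$ be the parities of the letters of $\nu$ in the dual datum. The total reordering reverses three blocks of crossings, of parities $\pi_1\pi_2$, $\pi_1\pi_3$ and $\pi_2\pi_3$, and it keeps the order inside each block. Its Koszul sign is $(-1)^{\pi_1\pi_2\pi_3}$. A triple with one strand from each letter undergoes an odd number of braid moves. Other triples undergo none, since the two strands of a pair never cross. So the braid moves also contribute $(-1)^{\pi_1\pi_2\pi_3}$, and the claim follows.

Now write $D=\sum_{w\ne w_0}\psi_wf_w$, where the $f_w$ are skew polynomials in the $y_r$. Suppose that $D\neq0$, and take $w$ of maximal length with $f_w\ne0$. The coefficient of $\psi_w$ in \eqref{intertw} gives
$$f_w\bigl(y_r^2-y^2_{w^{-1}(4-r)}\bigr)=0\qquad(r=1,2,3).$$
This forces $w=w_0$, a contradiction. Hence $D=0$.
\end{proof}

This proves Theorem \ref{main1}(a). From now on we regard $\Fr M$ as an $R'(\beta)$-module.

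\begin{cor}\label{monoidal}
There is a natural isomorphism
$$\Fr M_1\circ\dots\circ\Fr M_k\cong\Fr(M_1\circ\dots\circ M_k).$$
In particular, the right side is zero if $\alpha_o$ has odd multiplicity in the content of some $M_t$.
\end{cor}

\begin{proof}
The natural map from $\Fr M_1\otimes\dots\otimes\Fr M_k$ is linear over the parabolic subalgebra of $R'$. So it extends to the convolution, and the extension is bijective by Proposition \ref{conv}.
\end{proof}

\section{The Frobenius functor for $R^\Lambda(\beta)$}\label{s:cyc}

\textbf{In this section and the next, $\Lambda$ is a dominant weight for which $a=\langle h_o,\Lambda\rangle$ is even.} We have $(x_1x_2)^a=y_1^{a/2}$ on a pair, and $\langle h'_o,\Lambda\rangle=a/2$. Hence $\Fr$ sends dg $R^\Lambda(\beta)$-modules to $R'^\Lambda(\beta)$-modules.

The element $x_1^{\langle h_i,\Lambda\rangle}\tau_1\cdots\tau_n$ in Theorem \ref{KKO} is a cycle. So if $M$ is a dg-module, the sequence in that theorem is one of dg-modules.

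\subsection{A resolution of the divided square}
Let $F_o^{(2)}M$ be the cyclotomic quotient of $M\circ P_o$. Write $X=R(\alpha_o)$.

\begin{prop}\label{resolution}
Let $M$ be a finite dimensional dg $R^\Lambda(\beta)$-module, and put $c=(\alpha_o,2\Lambda-\beta)$. There is an exact sequence of dg-modules
$$0\to v^{2c-d}P_o\circ M\xrightarrow{\ \delta_2\ }v^cX\circ M\circ X\xrightarrow{\ \delta_1\ }M\circ P_o\to F_o^{(2)}M\to0.$$
\end{prop}

\begin{proof}
Let $n$ be the height of $\beta$. We have $X\circ X=R(2\alpha_o)$. Right multiplication by $\tau_1$ identifies $v^{-d}P_o$ with the dg-submodule $R(2\alpha_o)\tau_1$. Let $\delta_2$ be the restriction of $\mathrm{id}\circ\iota$ to $R(2\alpha_o)\tau_1\circ M$. It is injective by Theorem \ref{KKO}. Let $\delta_1$ be $\iota\circ\mathrm{id}$ followed by the projection $M\circ X\circ X\to M\circ P_o$.

\smallskip
\emph{The composite is zero.} Up to sign, $\delta_1\delta_2(\tau_1\otimes m)$ equals
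$$\tau_1\,x_1^ax_2^a\,(\tau_2\tau_1)(\tau_3\tau_2)\cdots(\tau_{n+1}\tau_n)\,(m\otimes1).$$
Since $a$ is even, $\tau_1$ commutes with $x_1^ax_2^a$ on a pair. On a word with $(j,o,o)$ in positions $b,b+1,b+2$, we have $\tau_b(\tau_{b+1}\tau_b)=(\tau_{b+1}\tau_b)\tau_{b+1}$. So the leftmost $\tau_1$ moves to the right end and becomes $\tau_{n+1}$. This kills $m\otimes1\in M\circ P_o$.

\smallskip
\emph{The cokernel of $\delta_1$.} The image of $\delta_1$ is contained in $R\,a^\Lambda(M\circ P_o)$. Conversely, $M\circ P_o$ is spanned by elements $\tau_u(m\otimes f)$, where $u$ is a shuffle and $f=x_{n+1}^sx_{n+2}^t$. If the first strand comes from $M$, then $a^\Lambda$ kills this element. Otherwise we may take $\tau_u=\tau_{u'}\tau_1\cdots\tau_n$, where $u'$ fixes $1$. Then
$$a^\Lambda\tau_u(m\otimes f)=\pm\tau_{u'}\,x_1^a\tau_1\cdots\tau_n(m\otimes f).$$
The element $x_1^a\tau_1\cdots\tau_n(m\otimes x_{n+1}^s)$ of $M\circ X$ vanishes in $F_oM$, so it lies in the image of $\iota$. Hence the displayed element lies in the image of $\delta_1$. The cokernel is therefore $F_o^{(2)}M$.

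\smallskip
\emph{Exactness in the middle.} We compare graded dimensions. Applying Theorem \ref{KKO} to $F_oM$ and then to $M$ gives
\begin{align*}
\dim_vF_oF_oM&=\dim_v(F_oM\circ X)-v^{c-d}\dim_v(X\circ F_oM)\\
&=\dim_v(M\circ X\circ X)-v^c(1+v^{-d})\dim_v(X\circ M\circ X)\\
&\qquad+v^{2c-d}\dim_v(X\circ X\circ M).
\end{align*}
If we forget $\partial$, then $X\circ X\cong P_o\oplus v^{-d}P_o$. Also, $F_oF_oM$ is the cyclotomic quotient of $M\circ X\circ X$. Dividing by $1+v^{-d}$ now shows that the alternating sum of the graded dimensions in our complex is zero. The complex is exact at all other places, so it is exact.
\end{proof}

\subsection{The homology of $A^\Lambda(\beta)$}
Put $F_o^\flat=F_o^{(2)}$ and $F_j^\flat=F_j$ for $j\ne o$. In each case $F_i^\flat M$ is the cyclotomic quotient of $M\circ P_i$.

\begin{thm}\label{induction}
For every finite dimensional dg $R^\Lambda(\beta)$-module $M$ and every $i\in I$, there is a natural isomorphism $F'_i\Fr M\cong\Fr F_i^\flat M$.
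\end{thm}

\begin{proof}
We may assume that $\alpha_o$ has even multiplicity in $\beta$, since otherwise both sides vanish. Let $K$ be the kernel of $M\circ P_i\to F_i^\flat M$, and put $c'=(\alpha'_i,2\Lambda-\beta)$. Consider the central cycle
$$z=\sum_\nu\ \sum_{b:\ \nu_b=i}x_b^4\,e(\nu).$$
We claim that, as graded $\K[z]$-modules,
\begin{equation}\label{kernel}
\Fr K\cong v^{c'}R'(\alpha'_i)\circ\Fr M.
\end{equation}

For $i\ne o$ this follows from Theorem \ref{KKO} and Corollary \ref{monoidal}. For $i=o$, Corollary \ref{monoidal} gives $\Fr(X\circ M\circ X)=0$. By Proposition \ref{resolution}, the connecting map
$$\Fr K\to v^{2c-d}\Fr(P_o\circ M)$$
is then an isomorphism of degree $-d$, and it commutes with $z$. Since $c'=2c$, we again obtain \eqref{kernel}.

If $i\ne o$, then $z$ acts on homology as the sum of the $y_r^4$ over the letters equal to $i$. If $i=o$, it acts as twice the sum of the corresponding $y_r$, because
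$$x_1^4+x_2^4=(x_1^2+x_2^2)^2+2y.$$
The right side of \eqref{kernel} is a direct sum of copies of $\K[y]\otimes\Fr M$. On each copy, $z$ acts as $y^4$ or $2y$, plus a commuting nilpotent operator. So $z$ is injective on $\Fr K$.

On the other hand, $z$ is nilpotent on the finite dimensional space $\Fr F_i^\flat M$. Hence the connecting map $\Fr F_i^\flat M\to\Fr K$ is zero, and we get an exact sequence
$$0\to\Fr K\to\Fr M\circ R'(\alpha'_i)\to\Fr F_i^\flat M\to0.$$
The last term is an $R'^\Lambda$-module, so it is a quotient of $F'_i\Fr M$. By \eqref{kernel} and Theorem \ref{KKO} for $R'$, these two modules have the same graded dimension. So the quotient map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(b) and Theorem \ref{main2}(a)]
We have $P^\Lambda_\nu=F^\flat_{\nu_k}\cdots F^\flat_{\nu_1}\K$. Theorem \ref{induction} gives
$$\Fr P^\Lambda_\nu\cong F'_{\nu_k}\cdots F'_{\nu_1}\K=R'^\Lambda(\beta)e'(\nu),$$
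and this isomorphism matches the canonical generators. Summing over $\nu$ shows that the homomorphism $R'^\Lambda(\beta)\to\HH(A^\Lambda(\beta))$ is bijective.

The statements on convolution and induction are Corollary \ref{monoidal} and Theorem \ref{induction}. For restriction, let $E_o^{(2)}M$ be the kernel of the last crossing on $e(*,o^2)M$. Then $E'_o\Fr M=\Fr E_o^{(2)}M$ and $E'_j\Fr M=\Fr E_jM$ for $j\neq o$, directly from the definitions.
\end{proof}

\section{Simple modules}\label{s:simple}

\subsection{Differentials on simple modules}
A simple module admits at most one differential. Indeed, the difference of two differentials is an endomorphism of non-zero degree.

For $j\ne o$, the module $L(j)$ carries the zero differential. On the two-dimensional module $L(o^2)$ we have $x_1=x_2$ and $\tau_1x_1+x_1\tau_1=1$. So $\partial=\tau_1$ is a differential on it, and $\Fr L(o^2)=L'(o)$. Taking convolution powers, we see that $L(i^{m_ik})$ has a differential and that
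\begin{equation}\label{kato}
\Fr L(i^{m_ik})\cong L'(i^k).
\end{equation}

\begin{lem}\label{updown}
Let $N$ be simple with $\varepsilon_i(N)=0$, and put $L=\tf_i^kN$. Then $L$ admits a differential if and only if $N$ admits one and $m_i$ divides $k$.
\end{lem}

\begin{proof}
Suppose that $L$ has a differential. Let $W\subseteq e(*,i^k)L$ be the common kernel of the crossings on the last $k$ strands. It is stable under $\partial$. By Lemma \ref{crystal}, it is the tensor product of $N$ with a line in $L(i^k)$. So $N$ has a differential.

Now let $i=o$, and let $\xi$ be the alternating sum of the last $k$ dots. By \eqref{slide}, $\xi$ preserves $W$. It has positive degree and acts on the line, so it kills $W$. Then $\partial\xi$ also kills $W$. If $k$ were odd, $\partial\xi$ would act on $W$ as $\pm1$. Hence $k$ is even.

Conversely, suppose that $N$ has a differential and that $m_i$ divides $k$. Then $N\circ L(i^k)$ is a dg-module. By Lemma \ref{crystal}(b), its radical $U$ is the largest submodule killed by $e(*,i^k)$. The Leibniz rule shows that $U+\partial U$ is also such a submodule. So $\partial U\subseteq U$, and $\partial$ descends to $L$.
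\end{proof}

\begin{lem}\label{acyclic}
If a simple dg-module $Y$ is not simple as an $R$-module, then $\Fr Y=0$.
\end{lem}

\begin{proof}
Let $L\subsetneq Y$ be a simple $R$-submodule. Then $L+\partial L$ is a dg-submodule, so it equals $Y$. The map $L\to Y/L$ induced by $\partial$ is a non-zero surjective homomorphism of $R$-modules. Hence it is an isomorphism. It follows that $Y^\flat=L^\flat\oplus\partial L^\flat$, with $\partial$ injective on $L^\flat$. This complex is acyclic.
\end{proof}

\subsection{The correspondence of simple modules}
We apply \cite[Theorem 5.1]{Ka} to the identity map of $I$ and the integers $m_i$. It gives a map $S:B'(\Lambda)\to B(\Lambda)$ that preserves the highest weight element and satisfies
\begin{equation}\label{similar}
S\te'_i=\te_i^{\,m_i}S,\qquad S\tf'_i=\tf_i^{\,m_i}S,
\end{equation}
where $S0=0$.

Fix a sequence $i_1,i_2,\dots$ in which every vertex occurs infinitely often. Every word can be written as $\cdots i_2^{k_2}i_1^{k_1}$, where $k_1$, then $k_2$, and so on, are taken as large as possible. The \emph{string order} on words is the lexicographic order on the sequences $(k_1,k_2,\dots)$. The doubling map $\nu\mapsto\tilde\nu$ preserves it.

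For $b\in B'(\Lambda)$, put $k_1=\varepsilon'_{i_1}(b)$, $k_2=\varepsilon'_{i_2}\bigl((\te'_{i_1})^{k_1}b\bigr)$, and so on. Let $\nu_b=\cdots i_2^{k_2}i_1^{k_1}$. By Lemma \ref{crystal}(b), $\nu_b$ is the largest word of $L'(b)$, and
\begin{equation}\label{extremal}
e'(\nu_b)L'(b)\cong\cdots\boxtimes L'(i_2^{k_2})\boxtimes L'(i_1^{k_1}).
\end{equation}
The word $\nu_b$ determines $b$, and we order $B'(\Lambda)$ by these words. The same statements hold for $B(\Lambda)$.

\begin{proof}[Proof of Theorem \ref{main2}(b) and (c)]
By \eqref{similar}, we have
$$m_i\varepsilon'_i(b)\le\varepsilon_i(Sb)<m_i\varepsilon'_i(b)+m_i.$$
If $L(Sb)$ has a differential, then Lemma \ref{updown} shows that
\begin{equation}\label{eps}
\varepsilon_i(Sb)=m_i\varepsilon'_i(b)\qquad(i\in I).
\end{equation}

We prove by induction on the height that $L(Sb)$ does have a differential. This is clear for the highest weight element. Otherwise choose $i$ with $k=\varepsilon'_i(b)>0$, and put $b_1=(\te'_i)^kb$. By induction and \eqref{eps}, the module $L(Sb_1)$ has a differential and $\varepsilon_i(Sb_1)=0$. Lemma \ref{updown} then applies to $L(Sb)=\tf_i^{m_ik}L(Sb_1)$.

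Conversely, suppose that $L(c)$ has a differential and $\varepsilon_i(c)>0$. By Lemma \ref{updown} and induction, $c=\tf_i^{m_ik}Sb_1$ for some $k$ and $b_1$. So $c=S\bigl((\tf'_i)^kb_1\bigr)$. Together with Lemma \ref{acyclic}, this proves (b).

By \eqref{similar} and \eqref{eps}, the largest word of $L(Sb)$ is $\tilde\nu_b$. Hence every word of $\Fr L(Sb)$ is at most $\nu_b$. The space $e(\tilde\nu_b)L(Sb)$ is the outer tensor product of the modules $L(i_t^{m_{i_t}k_t})$. It is simple over the corresponding parabolic subalgebra, so by uniqueness its differential is the tensor product differential.

By \eqref{kato} and \eqref{extremal}, the $\nu_b$-word spaces of $\Fr L(Sb)$ and $L'(b)$ both have dimension $\prod_tk_t!$. Every composition factor $L'(b_1)$ of $\Fr L(Sb)$ satisfies $\nu_{b_1}\le\nu_b$, and it contributes to this word space only if $b_1=b$. This proves (c).
\end{proof}

Let $G'$ be the Grothendieck group of finite dimensional $R'^\Lambda$-modules. It is free over $\Z[v^{\pm1},\pi]/(\pi^2-1)$, where $\pi$ is the parity shift. By the long exact sequence, the class of $\Fr M$ in $G'/(1+\pi v^d)G'$ is additive in $M$. Its character is the Euler characteristic of $M^\flat$, which depends only on the graded supercharacter of $M$.

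\begin{cor}\label{cor:char}
\begin{enumerate}
\item[(a)] The classes of the modules $\Fr L(Sb)$ form a basis of $G'/(1+\pi v^d)G'$. After suitable shifts, this basis is unitriangular with respect to the simple modules.
\item[(b)] If the letter $o$ occurs $k$ times in $\nu$, then
$$\dim e(\tilde\nu)L(Sb)\ \ge\ 2^k\dim e'(\nu)L'(b).$$
\item[(c)] If $b$ is the only element of $B'(\Lambda)$ of its weight, for example if $b$ is extremal, then $\Fr L(Sb)\cong L'(b)$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (c) follow from Theorem \ref{main2}(c). For (b), each of the $k$ pairs halves the dimension, so $\dim L(Sb)_\nu=2^{-k}\dim e(\tilde\nu)L(Sb)$. The space $e'(\nu)L'(b)$ is a subquotient of $L(Sb)_\nu$.
\end{proof}

\section{Cyclotomic Hecke-Clifford algebras}\label{s:HC}

We recall the dictionary of \cite[\S\S3--5]{KKT}; see also \cite{BK1,Ts,LS2}. Assume that $q^2\ne\pm1$. The generalized eigenvalues of the elements $X_k+X_k^{-1}$ of $\mathcal H^f_c(n)$ label the vertices of a Cartan superdatum, and the odd vertices are $\pm2$. For a vertex $i$, the integer $\langle h_i,\Lambda_f\rangle$ is the multiplicity in $f$ of a root of $X+X^{-1}=i$.

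The algebra $\mathcal H^f_c(n)$ is a direct sum indexed by contents $\beta$. The summand for $\beta$ is weakly Morita superequivalent to $R^{\Lambda_f}(\beta)$. The connected components with an odd vertex have the types in the second column of \eqref{table}. For $B_\infty$, only finitely many vertices matter for a given $\beta$.

The same holds in the degenerate case, where the odd vertex is the eigenvalue $0$. In particular, if $\operatorname{char}\K=p=2\ell+1$, then the superblocks of $\K\Sym_m^-$ are weakly Morita superequivalent to the non-zero algebras $R^{\Lambda_0}(\beta)$ of type $A^{(2)}_{2\ell}$, with $\beta$ of height $m$. Here $0$ is the odd vertex.

\begin{proof}[Proof of Theorem \ref{main3}]
In each type, $o$ is an end vertex with a single neighbour $j$. Apart from the two rank two cases below, $(a_{oj},a_{jo})=(-2,-1)$, and this becomes $(-1,-2)$. For $D_2^{(2)}$, the pair $(-2,-2)$ becomes $(-1,-4)$. For $A_2^{(2)}$, the pair $(-4,-1)$ becomes $(-2,-2)$. This gives the third column of \eqref{table}.

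We also have to compare the polynomials. Rescaling the dots and crossings replaces $Q_{ij}(u,w)$ by $c_{ij}c_{ji}Q_{ij}(\lambda_iu,\lambda_jw)$ and preserves the cyclotomic ideals. All our diagrams are paths. Except in type $A_1^{(1)}$, the degree and parity conditions allow exactly two monomials on each edge. So all choices of polynomials give isomorphic algebras.

In the remaining case we may take $Q_{oj}=u^4-w$. Then \eqref{Qprime} gives $Q'_{oj}=(y-w)^2$. Up to rescaling, this is the polynomial for Ariki-Koike algebras with parameter $-1$ \cite{BK2}.

(a) Write $p=2\ell+1$, so that $q^2$ has order $2\ell+2$. The level one algebra has $f=X_1-1$. It corresponds to type $D^{(2)}_{\ell+1}$ and the weight $\Lambda_0$. Take $o=\ell$, the odd vertex at the other end of the diagram. Then $\langle h_o,\Lambda_0\rangle=0$, so Theorem \ref{main1}(b) applies.

A superblock of $\K\Sym_m^-$ corresponds to $R'^{\Lambda_0}(\beta)$ for some $\beta=\sum_ib_i\alpha'_i$ with $\sum_ib_i=m$. This algebra is the homology of $A^{\Lambda_0}(\beta)$. The latter is a truncation of $R^{\Lambda_0}(\beta)$, which corresponds to a summand of the level one Hecke-Clifford algebra on $m+b_\ell$ strands.

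(b) By Theorem \ref{main1}(b), the homology is a cyclotomic quiver Hecke algebra of type $C_\ell^{(1)}$ or $C_\infty$. It is graded cellular by \cite{EM} if $\ell\ge2$, and by \cite{HM} if $\ell=1$. For a fixed $\beta$, type $C_\infty$ agrees with type $C^{(1)}_\ell$ for large $\ell$.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Symbol&Description&Section\\ \hline
$R(\beta)$, $R^\Lambda(\beta)$&Quiver Hecke superalgebra and cyclotomic quotient&\ref{s:prelim}\\
$o$, $d$, $m_i$&The odd vertex, $(\alpha_o,\alpha_o)$, and the scaling factors&\ref{ss:dual}\\
$R'(\beta)$, $R'^\Lambda(\beta)$&The algebras of the dual datum&\ref{ss:dual}\\
$\tilde\nu$, $C(\nu)$&The doubled word and the positions of its pairs&\ref{ss:diff}\\
$M_\nu$, $M^\flat$, $\Fr M$&The truncation of $M$ and its homology&\ref{ss:diff}\\
$P_\nu$, $A(\beta)$, $A^\Lambda(\beta)$&Thick projective modules and truncated dg-algebras&\ref{ss:diff}\\
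$y_r$, $\psi_r$&Thick dots and crossings&\ref{s:affine}\\
$S$, $\nu_b$&The similarity map and the string word of $b$&\ref{s:simple}\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{KKO2}

\bibitem[Ba]{Ba} P. Baumann, \emph{The canonical basis and the quantum Frobenius morphism}, arXiv:1201.0303.

\bibitem[BeK]{BeK} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent crystals II: from unipotent bicrystals to crystal bases}, Contemp. Math. \textbf{433} (2007), 13--88.

\bibitem[BK1]{BK1} J. Brundan and A. Kleshchev, \emph{Hecke-Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$}, Represent. Theory \textbf{5} (2001), 317--403.

\bibitem[BK2]{BK2} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem[CKW]{CKW} S.-J. Cheng, J.-H. Kwon and W. Wang, \emph{Character formulae for queer Lie superalgebras and canonical bases of types $A/C$}, arXiv:1512.00116.

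\bibitem[CSW]{CSW} C. Chung, T. Sale and W. Wang, \emph{Quantum supergroups VI. Roots of $1$}, arXiv:1812.05771.

\bibitem[EL]{EL} I. Egilmez and A. Lauda, \emph{DG structures on odd categorified quantum $sl(2)$}, arXiv:1808.04924.

\bibitem[EQ]{EQ} A. Ellis and Y. Qi, \emph{The differential graded odd nilHecke algebra}, arXiv:1504.01712.

\bibitem[EM]{EM} A. Evseev and A. Mathas, \emph{Content systems and deformations of cyclotomic KLR algebras of type $A$ and $C$}, Ann. Represent. Theory \textbf{1} (2024), 193--297.

\bibitem[FH]{FH} E. Frenkel and D. Hernandez, \emph{Langlands duality for representations of quantum groups}, arXiv:0809.4453.

\bibitem[HM]{HM} J. Hu and A. Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov-Lauda-Rouquier algebras of type $A$}, Adv. Math. \textbf{225} (2010), 598--642.

\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math. \textbf{190} (2012), 699--742.

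\bibitem[KKO1]{KKO1} S.-J. Kang, M. Kashiwara and S.-j. Oh, \emph{Supercategorification of quantum Kac-Moody algebras}, Adv. Math. \textbf{242} (2013), 116--162.

\bibitem[KKO2]{KKO2} S.-J. Kang, M. Kashiwara and S.-j. Oh, \emph{Supercategorification of quantum Kac-Moody algebras II}, Adv. Math. \textbf{265} (2014), 169--240.

\bibitem[KKT]{KKT} S.-J. Kang, M. Kashiwara and S. Tsuchioka, \emph{Quiver Hecke superalgebras}, J. Reine Angew. Math. \textbf{711} (2016), 1--54.

\bibitem[Ka]{Ka} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996), 177--186.

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem[KMZ]{KMZ} M. Khovanov, A. L. Martinez and F. Zhou, \emph{Even and odd minimal categorifications of the nilpotent part of classical and quantum $sl(2)$}, arXiv:2609.04567.

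\bibitem[LS1]{LS1} S. Li and L. Shi, \emph{Seminormal bases of cyclotomic Hecke-Clifford algebras}, arXiv preprint, February 2025.

\bibitem[LS2]{LS2} S. Li and L. Shi, \emph{On the generalized graded cellular bases for cyclotomic quiver Hecke-Clifford superalgebras}, arXiv:2604.04058.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Mc]{Mc} K. McGerty, \emph{Langlands duality for representations and quantum groups at a root of unity}, arXiv:0902.1485.

\bibitem[Qi]{Qi} Y. Qi, \emph{A categorification of a quantum Frobenius map}, arXiv:1607.02117.

\bibitem[Ts]{Ts} S. Tsuchioka, \emph{Hecke-Clifford superalgebras and crystals of type $D_l^{(2)}$}, Publ. Res. Inst. Math. Sci. \textbf{46} (2010), 423--471.

\end{thebibliography}

\end{document}
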